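\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\newcommand{\aEnd}{\End^-}
\newcommand{\aAut}{\Aut^-}
\newcommand{\mul}[1]{\odot_{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\tb}{\bar{b}}
\newcommand{\tK}{\bar{K}}

\title{General Bilinear Forms Beyond Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
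By a theorem of First, the anti-automorphisms of the endomorphism ring $W$ of a \emph{generator} $M$ correspond to the similarity classes of regular general bilinear forms on $M$. We extend this to every module admitting an exact sequence of $W$-modules $0\to M\to W^I\to W^{I'}$, and more generally to every module that is \emph{integrally closed} over $W$. The forms are subject to a normalization which is automatic for generators. For an arbitrary module, we determine exactly which anti-automorphisms come from normalized regular forms.

We then find the rings for which no assumption on the module is needed: an anti-automorphism of a ring $W$ comes from a regular form on \emph{every} module with endomorphism ring $W$ if and only if $W$ is pseudo-Frobenius. We also answer three questions of First.
\end{abstract}

\maketitle

\section{Overview}

Rings and their homomorphisms are unital, and semisimple rings are artinian. We write $N^I$ for the direct \emph{product} of copies of a module $N$ indexed by a set $I$. A module over a ring $W$ is \emph{torsionless} if it embeds in some $W^I$. The ring $W$ is \emph{pseudo-Frobenius} (abbrev.: PF) if both $W_W$ and ${}_WW$ are injective cogenerators; quasi-Frobenius rings are examples. The sets of anti-endomorphisms and anti-automorphisms of $W$ are denoted $\aEnd(W)$ and $\aAut(W)$.

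\medskip

Let $R$ be a ring, let $M$ be a right $R$-module and put $W=\End_R(M)$. In \cite{Fi}, First introduced bilinear forms $b:M\times M\to K$ whose values lie in an abelian group with two commuting right $R$-module structures $K_0$, $K_1$. A right regular form $b$ has an adjoint anti-endomorphism $\alpha(b)$ of $W$. His main result generalizes the classical description of the anti-automorphisms of matrix algebras.

\begin{thm}[{First, \cite[Th.~5.7]{Fi}}]\label{TH:first}
If $M$ is a generator, then $b\mapsto\alpha(b)$ is a bijection from the similarity classes of regular forms on $M$ to $\aAut(W)$. If $M$ is a progenerator, the same holds for right regular forms and $\aEnd(W)$.
\end{thm}

The inverse map sends $\alpha$ to a universal form $b_\alpha$; see \cite{FiMorita} for applications. First also shows that $b_\alpha$ is right regular under certain projectivity assumptions \cite[Pr.~5.3]{Fi}. On the other hand, he exhibits two obstacles to going further. An anti-automorphism may come from no regular form \cite[Ex.~3.3]{Fi}. It may also come from several non-similar ones, even when $W$ is a field and the values of each form generate its target \cite[Ex.~9.6]{Fi}.

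The second obstacle calls for a normalization. We call $b$ \emph{tight} if its values generate $K$ and $K_0$ embeds in a product of copies of $M$. Every regular form on a generator is tight (Proposition~\ref{PR:trace}). To describe the first obstacle, call a right $W$-module \emph{$M$-closed} if it is isomorphic to a submodule $X$ of some $W^I$ such that
\begin{equation}\label{EQ:closed}
X=\{v\in W^I: vM\subseteq XM\}\ .
\end{equation}
Here $vx=(v_ix)_{i}\in M^I$ for $x\in M$, and $XM$ is the group generated by the elements $vx$ with $v\in X$. Let $M^\alpha$ be $M$ with the right $W$-action $y\cdot w=w^\alpha y$.

\begin{thm}\label{TH:main}
Let $M$ be an arbitrary right $R$-module.
\begin{enumerate}
\item[(i)] The map $b\mapsto\alpha(b)$ is a bijection from the similarity classes of tight regular forms on $M$ to the set of $\alpha\in\aAut(W)$ for which $M^\alpha$ and $M^{\alpha^{-1}}$ are $M$-closed. Symmetric forms correspond to involutions.
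\item[(ii)] This set is all of $\aAut(W)$ if there is an exact sequence of left $W$-modules
\begin{equation}\label{EQ:copres}
0\to M\to W^I\to W^{I'},
\end{equation}
and more generally if ${}_WM$ is integrally closed (Definition~\ref{DF:int}).
\end{enumerate}
\end{thm}

Part (ii) contains the generator case of Theorem~\ref{TH:first}. It also covers all modules that are reflexive over their endomorphism rings, reflexive modules of any rank over Krull domains and maximal orders, and integrally closed ideals of noetherian normal domains (Corollary~\ref{CR:list}). In this generality $b_\alpha$ need not be regular, and we replace it by a canonical quotient.

Our second result determines when all assumptions on $M$ can be dropped. A \emph{realization} of a ring $W$ is a $(W,R)$-bimodule $M$, with $R$ any ring, such that $W\to\End_R(M)$ is bijective.

\begin{thm}\label{TH:PF}
Let $W$ be a ring and let $\alpha\in\aAut(W)$. The following are equivalent:
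\begin{enumerate}
\item[(a)] $W$ is PF.
\item[(b)] For every realization $M$ of $W$, the map $b\mapsto\alpha(b)$ is a bijection from the similarity classes of tight regular (resp.\ tight right regular) forms on $M$ to $\aAut(W)$ (resp.\ $\aEnd(W)$).
\item[(c)] Every realization of $W$ carries a right regular form $b$, not necessarily tight, with $\alpha(b)=\alpha$.
\end{enumerate}
Furthermore, $b_\alpha$ is right regular for every realization of $W$ if and only if $W$ is semisimple.
\end{thm}

Thus both correspondences of Theorem~\ref{TH:first} extend to all modules with a PF endomorphism ring. By (c), no other normalization or equivalence relation on forms can enlarge this class of rings. We note that the progenerator case of Theorem~\ref{TH:first} is independent of (b).

\medskip

Section~\ref{S:forms} recalls the definitions. Section~\ref{S:tight} constructs the tight form attached to an anti-endomorphism, and section~\ref{S:regular} decides when it is regular, proving Theorem~\ref{TH:main}. Section~\ref{S:trace} gives conditions in terms of $M_R$ under which the theorem applies. Theorem~\ref{TH:PF} is proved in section~\ref{S:PF}. The examples of section~\ref{S:examples} answer the questions posed in \cite[Rm.~3.5]{Fi} and at the end of \cite[\S9]{Fi}, and show a difficulty with forms that are not tight.

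\section{General Bilinear Forms}\label{S:forms}

In this section, we collect what is needed from \cite[\S\S2--3]{Fi}. Until the end of section~\ref{S:trace}, $M$ is a right $R$-module and $W=\End_R(M)$ acts on it from the left.

A \emph{double $R$-module} is an abelian group $K$ with two commuting right $R$-actions $\mul{0}$ and $\mul{1}$; the corresponding modules are $K_0$ and $K_1$. A \emph{form} on $M$ is a biadditive map $b:M\times M\to K$ with
\[
b(xr,y)=b(x,y)\mul{0}r,\qquad b(x,yr)=b(x,y)\mul{1}r\ .
\]
Its values generate a double submodule $\im(b)$ of $K$. The form is \emph{right regular} (\emph{right injective}) if its \emph{right adjoint}
\[
M\to\Hom_R(M,K_0),\qquad y\mapsto b(-,y),
\]
is bijective (injective). The left notions are defined by means of $x\mapsto b(x,-)\in\Hom_R(M,K_1)$, and \emph{regular} means right and left regular. Two forms on $M$ are \emph{similar}, written $b\sim b'$, if they differ by an isomorphism of their targets. We call $b$ \emph{symmetric} if $b(x,y)=\theta(b(y,x))$ for an additive map $\theta:K\to K$ which exchanges the two actions and satisfies $\theta^2=\id$.

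Given $\alpha\in\aEnd(W)$, we say that $b$ is an \emph{$\alpha$-form} if
\[
b(wx,y)=b(x,w^\alpha y)\qquad\forall\, x,y\in M,\ w\in W\ .
\]
A right regular form is an $\alpha$-form for a unique $\alpha=\alpha(b)$, which depends only on its similarity class. This $\alpha$ is bijective if $b$ is regular, and it is an involution if $b$ is symmetric.

Let $K_\alpha=M^\alpha\otimes_WM$ and write $x\otimes_\alpha y$ for the element $y\otimes x$, so that $wx\otimes_\alpha y=x\otimes_\alpha w^\alpha y$. Letting $\mul{0}$ act on $x$ and $\mul{1}$ on $y$, we get an $\alpha$-form $b_\alpha(x,y)=x\otimes_\alpha y$. Every $\alpha$-form $b:M\times M\to K$ equals $\pi_b\circ b_\alpha$ for a unique homomorphism of double modules $\pi_b:K_\alpha\to K$, and the image of $\pi_b$ is $\im(b)$.

\section{From Anti-Endomorphisms to Tight Forms}\label{S:tight}

In this section, we construct a tight quotient of $b_\alpha$ and show that it is the only candidate for a tight regular $\alpha$-form.

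For a left or right $W$-module $X$, put $X^\vee=\Hom_W(X,W)$. A subset of $X^\vee$ is \emph{separating} if the kernels of its members intersect in $0$. Call $\alpha\in\aEnd(W)$ \emph{admissible} if both ${}_WM$ and $M^\alpha$ are torsionless. When $\alpha$ is bijective, $h\mapsto\alpha^{-1}\circ h$ is a bijection $M^\vee\to(M^\alpha)^\vee$, so these two conditions are equivalent.

For $f\in(M^\alpha)^\vee$ and $h\in M^\vee$, define $R$-linear maps
\begin{align*}
p_f&:(K_\alpha)_0\to M, & p_f(x\otimes_\alpha y)&=f(y)x\ ,\\
q_h&:(K_\alpha)_1\to M, & q_h(x\otimes_\alpha y)&=h(x)^\alpha y\ .
\end{align*}
They are well defined because $f(w^\alpha y)=f(y)w$ and $h(wx)^\alpha=h(x)^\alpha w^\alpha$.

\begin{lem}\label{LM:key}
Let $\alpha$ be admissible and let $\mathcal F\subseteq(M^\alpha)^\vee$, $\mathcal H\subseteq M^\vee$ be separating. Then
\[
\bigcap_{f\in\mathcal F}\ker p_f=\bigcap_{h\in\mathcal H}\ker q_h\ .
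\]
This group, denoted $N_\alpha$, is independent of $\mathcal F$ and $\mathcal H$ and is a double submodule of $K_\alpha$.
\end{lem}

\begin{proof}
We have $h(f(y)x)=f(y)h(x)=f(h(x)^\alpha y)$, hence $h\circ p_f=f\circ q_h$. Both sides are therefore the common kernel of these maps, with $f\in\mathcal F$ and $h\in\mathcal H$. The left side does not involve $\mathcal H$ and is stable under $\mul{0}$. The right side does not involve $\mathcal F$ and is stable under $\mul{1}$.
\end{proof}

For admissible $\alpha$, let $\tK_\alpha=K_\alpha/N_\alpha$ and let $\tb_\alpha:M\times M\to\tK_\alpha$ be the form induced by $b_\alpha$.

\begin{prp}\label{PR:unique}
Let $\alpha\in\aEnd(W)$.
\begin{enumerate}
\item[(i)] If $\alpha$ is admissible, then $\tb_\alpha$ is a tight right injective $\alpha$-form.
\item[(ii)] Let $b$ be a tight right injective $\alpha$-form. Then $M^\alpha$ is torsionless. If ${}_WM$ is torsionless as well (e.g.\ if $\alpha$ is bijective), then $b\sim\tb_\alpha$.
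\end{enumerate}
\end{prp}

\begin{proof}
(i) The maps $p_f$ embed $(\tK_\alpha)_0$ in a product of copies of $M$. If $\tb_\alpha(M,y)=0$, then $f(y)M=0$ for all $f\in(M^\alpha)^\vee$, so $y=0$.

(ii) Let $K$ be the target of $b$ and choose an embedding $(u_i)_i:K_0\to M^I$. Put $f_i(y)=u_i\circ b(-,y)\in W$. Since $b$ is an $\alpha$-form, $f_i\in(M^\alpha)^\vee$, and since $b$ is right injective, $\{f_i\}$ is separating. Thus $M^\alpha$ is torsionless. Moreover, $u_i\circ\pi_b=p_{f_i}$. If ${}_WM$ is torsionless, Lemma~\ref{LM:key} now gives $\ker\pi_b=N_\alpha$. As $\pi_b$ is onto, it induces a similarity from $\tb_\alpha$ to $b$.
\end{proof}

\begin{prp}\label{PR:swap}
Let $\alpha\in\aAut(W)$ be admissible and put $\beta=\alpha^{-1}$. Then $\tb_\alpha$ is left regular if and only if $\tb_\beta$ is right regular. If $\alpha$ is an involution, then $\tb_\alpha$ is symmetric.
\end{prp}

\begin{proof}
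The rule $x\otimes_\alpha y\mapsto y\otimes_\beta x$ defines an additive bijection $\theta:K_\alpha\to K_\beta$ exchanging the two actions. As $h$ runs over $M^\vee$, the map $\alpha\circ h$ runs over $(M^\beta)^\vee$, and $p_{\alpha\circ h}\circ\theta=q_h$. Hence $\theta(N_\alpha)=N_\beta$. The induced bijection $\tK_\alpha\to\tK_\beta$ sends $\tb_\alpha(x,y)$ to $\tb_\beta(y,x)$, which gives both claims.
\end{proof}

\section{Conditions That Imply $\tb_\alpha$ Is Regular}\label{S:regular}

We now compute the right adjoint of $\tb_\alpha$ and deduce Theorem~\ref{TH:main}.

\begin{prp}\label{PR:criterion}
Let $\alpha\in\aEnd(W)$ be admissible. Then $\tb_\alpha$ is right regular if and only if $M^\alpha$ is $M$-closed. In this case, \eqref{EQ:closed} holds for the image $X$ of every embedding $M^\alpha\to W^I$.
\end{prp}

\begin{proof}
Let $f=(f_i)_i:M^\alpha\to W^I$ be any embedding and let $X$ be its image. By Lemma~\ref{LM:key}, $(p_{f_i})_i$ identifies $(\tK_\alpha)_0$ with $XM\subseteq M^I$, and $\tb_\alpha(x,y)$ with $f(y)x$. Since $\Hom_R(M,M^I)=W^I$, we have
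\[
\Hom_R(M,XM)=\{v\in W^I:vM\subseteq XM\}\ .
\]
Under these identifications the right adjoint of $\tb_\alpha$ is $f$. It is therefore bijective exactly when \eqref{EQ:closed} holds.
\end{proof}

The next definition gives a sufficient condition that does not involve $\alpha$. It is modeled on the determinantal criterion for integral dependence on an ideal \cite[Cor.~1.1.8]{HS}.

\begin{dfn}\label{DF:int}
A right $W$-module is \emph{integrally closed} if it is isomorphic to a submodule $X$ of some $W^I$ with the following property: if $v\in W^I$ and $vJ\subseteq XJ$ for a two-sided ideal $J$ with zero left annihilator, then $v\in X$. Integrally closed left modules are defined by reversing all sides.
\end{dfn}

\begin{lem}\label{LM:int}
\begin{enumerate}
\item[(i)] The kernel of a homomorphism $d:W^I\to W^{I'}$ of right (left) $W$-modules is integrally closed.
\item[(ii)] If ${}_WM$ is torsionless, then every integrally closed right $W$-module is $M$-closed.
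\end{enumerate}
\end{lem}

\begin{proof}
(i) We treat right modules. If $vJ\subseteq\ker d$, then $d(v)J=0$, so all coordinates of $d(v)$ vanish.

(ii) Consider the two-sided ideal $J=\sum_{h\in M^\vee}h(M)$. If $wJ=0$, then $h(wM)=0$ for all $h$, hence $wM=0$ and $w=0$. Let $X\subseteq W^I$ be as in Definition~\ref{DF:int} and suppose $vM\subseteq XM$. Given $x\in M$, write $vx=\sum_kv_kx_k$ with $v_k\in X$ and $x_k\in M$. Applying $h\in M^\vee$ in every coordinate yields $vh(x)=\sum_kv_kh(x_k)\in XJ$. Thus $vJ\subseteq XJ$, and so $v\in X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:main}]
(i) Let $b$ be tight and regular and put $\alpha=\alpha(b)$. By Proposition~\ref{PR:unique}, $\alpha$ is admissible and $b\sim\tb_\alpha$, which proves injectivity. By Propositions~\ref{PR:swap} and~\ref{PR:criterion}, $M^\alpha$ and $M^{\alpha^{-1}}$ are $M$-closed. Conversely, if these two modules are $M$-closed for some $\alpha\in\aAut(W)$, then $\alpha$ is admissible, and the same propositions show that $\tb_\alpha$ is a tight regular $\alpha$-form. If $\alpha$ is an involution, this form is symmetric by Proposition~\ref{PR:swap}.

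(ii) By Lemma~\ref{LM:int}(i), we may assume that ${}_WM$ is integrally closed, say by way of $M\subseteq W^I$. Let $\alpha\in\aAut(W)$. Applying $\alpha^{-1}$ in every coordinate shows that the right module $M^\alpha$ is integrally closed, so it is $M$-closed by Lemma~\ref{LM:int}(ii). The same applies to $\alpha^{-1}$.
\end{proof}

\section{Generators and Reflexive Modules}\label{S:trace}

In this section, we relate Theorem~\ref{TH:main} to the \emph{trace ideal} $T=\sum_{f\in M^*}f(M)$, where $M^*=\Hom_R(M,R)$. Recall that $M$ is a generator exactly when $T=R$. A right $R$-module is \emph{$T$-torsion-free} if none of its nonzero elements is killed by $T$. The manipulations with $T$ below are of a kind familiar from the theory of Morita contexts; compare \cite{Mu}.

\begin{prp}\label{PR:trace}
Assume that $M$ is $T$-torsion-free and let $b:M\times M\to K$ be regular.
\begin{enumerate}
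\item[(i)] $b$ is tight if and only if $\im(b)=K$ and $K_0$ is $T$-torsion-free.
\item[(ii)] If $M$ is a generator, then $b$ is tight.
\item[(iii)] If $R$ is commutative noetherian and $M$ is finitely generated and faithful, then $b$ is tight if and only if $\im(b)=K$.
\end{enumerate}
\end{prp}

\begin{proof}
Put $\alpha=\alpha(b)$ and $L=\{k\in K:k\mul{0}T=0\}$, a submodule of $K_0$. For $f\in M^*$, define $h_f\in M^\vee$ by $h_f(x)m=xf(m)$. These maps form a separating set because $M$ is $T$-torsion-free, so $\alpha$ is admissible. From $b(xf(m),y)=b(m,h_f(x)^\alpha y)$ we get
\[
\pi_b(\xi)\mul{0}f(m)=b(m,q_{h_f}(\xi))\qquad\forall\,\xi\in K_\alpha\ .
\]
Since $b$ is right injective, Lemma~\ref{LM:key} gives $\pi_b^{-1}(L)=N_\alpha$.

(i) If $\im(b)=K$ and $L=0$, it follows that $b\sim\tb_\alpha$. The converse holds because submodules of $M^I$ are $T$-torsion-free.

(ii) Here $T=R$, so $L=0$. For $k\in K$ and $f\in M^*$, the map $m\mapsto k\mul{0}f(m)$ has the form $b(-,y)$. Hence $K=K\mul{0}T\subseteq\im(b)$.

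(iii) We show that $L=0$. If $b(M,y)\subseteq L$, then $\tb_\alpha(M,y)=0$, so $y=0$. As $b$ is right regular, this means $\Hom_R(M,L)=0$. If $L\neq0$, then $L$ contains a copy of $R/\frakp$ for some prime $\frakp$. Since $M_\frakp\neq0$, Nakayama's Lemma provides a nonzero map from $M$ to the fraction field of $R/\frakp$. Clearing denominators gives a nonzero map $M\to R/\frakp$, a contradiction.
\end{proof}

Below, a \emph{maximal order} is a prime Goldie ring $R$, with classical ring of fractions $A$, in which $aJ\subseteq J$ or $Ja\subseteq J$ implies $a\in R$ whenever $a\in A$ and $J$ is a nonzero ideal. Krull domains are examples.

\begin{cor}\label{CR:list}
In each of the following cases, $b\mapsto\alpha(b)$ is a bijection from the similarity classes of tight regular forms on $M$ to $\aAut(W)$.
\begin{enumerate}
\item[(1)] ${}_WM\cong Y^\vee$ for a right $W$-module $Y$ (e.g.\ ${}_WM$ is reflexive).
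\item[(2)] The natural map $M\to\Hom_R(T,M)$ is bijective (e.g.\ $M$ is a generator).
\item[(3)] $R$ is a maximal order and $M\cong\Hom_R(P,R)$ for a left $R$-module $P$ (e.g.\ $M_R$ is reflexive).
\item[(4)] $R$ is commutative noetherian, $M$ is finitely generated, and for every prime $\frakp$ the module $M_\frakp$ is a generator or has depth at least $2$.
\item[(5)] $M$ is an integrally closed ideal of a noetherian normal domain $R$.
\end{enumerate}
\end{cor}

\begin{proof}
We may assume $M\neq0$.

(1) Dualizing a free presentation of $Y$ gives \eqref{EQ:copres}.

(2) The kernel of the evaluation map $M^*\otimes_WM\to T$ is killed by $T$. Indeed, if $\sum_kf_k(x_k)=0$, then for $f\in M^*$ and $m\in M$,
\[
\sum_kf_k\otimes x_kf(m)=\sum_kf_k\circ h_f(x_k)\otimes m=\sum_kf_k(x_k)f\otimes m=0\ .
\]
As $M$ is $T$-torsion-free, we obtain isomorphisms of left $W$-modules
\[
M\cong\Hom_R(T,M)\cong\Hom_R(M^*\otimes_WM,M)\cong\Hom_W(M^*,W)\ ,
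\]
so (1) applies.

(3) The ideal $T$ is nonzero, hence contains a regular element. Every right $R$-linear map $T\to R$ is therefore left multiplication by a unique $a\in A$. Then $af\in M^*$ for all $f\in M^*$, so $aT\subseteq T$ and $a\in R$. Thus $\Hom_R(T,R)=R$, and $\Hom_R(T,M)\cong\Hom_R(P,\Hom_R(T,R))=M$. Now apply (2).

(4) If $\frakp\supseteq T$, then $M_\frakp$ is not a generator, so it has depth at least $2$. By \cite[Th.~1.2.5, Pr.~1.2.10]{BH}, this implies $\Ext_R^i(R/T,M)=0$ for $i=0,1$. Again (2) applies.

(5) Here $W=R$. If $v\in R$ and $vJ\subseteq MJ$ for a nonzero ideal $J$, then $v$ is integral over $M$ by the determinant trick, so $v\in M$. Thus Theorem~\ref{TH:main}(ii) applies.
\end{proof}

Case (2) and Proposition~\ref{PR:trace}(ii) recover Theorem~\ref{TH:first} for generators. For a nonzero finitely generated reflexive module over a noetherian normal domain, Proposition~\ref{PR:trace}(iii) shows that the only normalization needed is $\im(b)=K$, the one considered in \cite[Rm.~3.7]{Fi}.

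\section{Pseudo-Frobenius Endomorphism Rings}\label{S:PF}

This section proves Theorem~\ref{TH:PF}. Most of the work goes into a realization $M$ of $W$ for which there are too many homomorphisms $M\to(K_\alpha)_0$. Throughout, $W$ is a ring, $\alpha\in\aAut(W)$, and $Q$ is a right $W$-module with generators $c_1,\dots,c_n$.

Consider the left $W$-modules
\[
L=\{(f(c_1),\dots,f(c_n)):f\in Q^\vee\}\subseteq W^n,\qquad Y=W^n/L\ ,
\]
and let $y_1,\dots,y_n$ be the standard generators of $Y$. For a homomorphism of left $W$-modules $\eta:Y\to N$, put
\[
\gamma(\eta)=\sum_kc_k\otimes\eta(y_k)\in Q\otimes_WN\ .
\]
When $N=W$, we view $\gamma(\eta)$ as an element of $Q$.

\begin{lem}\label{LM:Y}
\begin{enumerate}
\item[(i)] If $c\in Q$ is killed by all $f\in Q^\vee$, then $c=\gamma(g)$ for some $g\in Y^\vee$.
\item[(ii)] The set $\{g\in Y^\vee:\gamma(g)=0\}$ is separating.
\end{enumerate}
\end{lem}

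\begin{proof}
(i) If $c=\sum_kc_ka_k$, then $\sum_kf(c_k)a_k=0$ for all $f$. Hence $y_k\mapsto a_k$ defines $g\in Y^\vee$, and $\gamma(g)=c$.

(ii) Suppose $y=\sum_kw_ky_k$ is killed by this set. The construction in (i) shows that $\sum_kc_ka_k=0$ implies $\sum_kw_ka_k=0$. Hence $c_k\mapsto w_k$ defines an element of $Q^\vee$, and so $y=0$.
\end{proof}

Let $Z=W\otimes_\Z Q$, regarded as a right $W$-module through $Q$. Let $Z'$ be the group $Z$ with the left $W$-action determined by $w^\alpha z=zw$. Put
\[
M_0=W\oplus Y\oplus Z'
\]
and let $\iota:Y\to M_0$ be the inclusion. Choose a set $\Omega$ with $|\Omega|>|M_0|$ and define
\[
\Lambda=\Omega\times\Hom_W(Y,M_0)\ \supseteq\ \Lambda_0=\Omega\times\Hom_W(Y,W)\ .
\]
A \emph{word} is a nonempty finite sequence of elements of $\Lambda$, all of which, except possibly the first, lie in $\Lambda_0$. Let
\[
M=M_0\oplus\bigoplus_sWe_s
\]
be obtained from $M_0$ by adding a free generator $e_s$ for each word $s$.

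We attach to each word $s$ an element $\omega_s\in\Omega$ and a $W$-linear map $\eta_s:Y\to M$. If $s$ is a single letter $(\omega,\eta)$, put $\omega_s=\omega$ and $\eta_s=\eta$. If $s$ is a word $t$ followed by a letter $(\omega,g)$, put $\omega_s=\omega$ and $\eta_s(y)=g(y)e_t$. For $\omega\in\Omega$, define an additive map
\[
\phi_\omega:M\to Z\otimes_WM=W\otimes_\Z(Q\otimes_WM)
\]
by
\[
\phi_\omega(M_0)=0,\qquad
\phi_\omega(we_s)=\begin{cases}w\otimes\gamma(\eta_s)&\text{if }\omega_s=\omega,\\0&\text{otherwise.}\end{cases}
\]
Endomorphisms of ${}_WM$ will be written on the right; they act on $Z\otimes_WM$ through $M$. Let $R$ be the ring of those $r\in\End_W(M)$ that satisfy $\phi_\omega(mr)=\phi_\omega(m)r$ for all $\omega$ and $m$. Then $M$ is a $(W,R)$-bimodule and every $\phi_\omega$ is $R$-linear.

\begin{prp}\label{PR:realization}
$M$ is a realization of $W$.
\end{prp}

\begin{proof}
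For $r\in\End_W(M)$, write $\eta_sr$ for the map $y\mapsto\eta_s(y)r$. By the definition of $\phi_\omega$, we have $r\in R$ provided that $M_0r\subseteq M_0$ and every word $s$ satisfies one of the following:
\begin{enumerate}
\item[(A)] $e_sr=e_t$ for a word $t$ with $\omega_t=\omega_s$ and $\eta_t=\eta_sr$;
\item[(B)] $e_sr\in M_0$ and $\gamma(\eta_sr)=0$.
\end{enumerate}
This yields three families of elements of $R$.

(1) Let $u\in\End_W(M_0)$. Extend it to $\tilde u\in\End_W(M)$ by sending $e_s$ to $e_t$, where $t$ is obtained from $s$ by changing the first letter $(\omega,\eta)$ to $(\omega,\eta u)$. Every word satisfies (A).

(2) Let $\lambda\in\Lambda$. Let $\tau_\lambda$ kill $M_0$ and all $e_s$ for which $s$ does not begin with $\lambda$. Let it send $e_\lambda$ to $1\in W\subseteq M_0$, and $e_{\lambda t}$ to $e_t$ for nonempty $t$. The words $\lambda t$ with $t$ nonempty satisfy (A); for $t=(\omega,g)$ this is because $(g(y)e_\lambda)\tau_\lambda=g(y)=\eta_t(y)$. All other words have $\eta_s\tau_\lambda=0$ and satisfy (B). As $\tau_\lambda$ is injective on the span of the $e_s$ with $s$ beginning with $\lambda$, we have
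\begin{equation}\label{EQ:kernel}
M_0=\{m\in M:m\tau_\lambda=0\text{ for all }\lambda\in\Lambda\}\ .
\end{equation}

(3) Let $g\in Y^\vee$ satisfy $\gamma(g)=0$, and let $u\in\End_W(M_0)$ be $g$ on $Y$ and $0$ on $W\oplus Z'$. Call a word \emph{basic} if its first letter lies in $\Omega\times\{\iota\}$. Let $\sigma_g$ kill $e_s$ for basic $s$ and agree with $\tilde u$ on $M_0$ and on the other $e_s$. Non-basic words satisfy (A), as in (1). For basic $s$, the map $\eta_s\sigma_g$ is $g$ if $s$ has length $1$ and is $0$ otherwise, so (B) holds.

Clearly $W$ acts faithfully on $M$. Let $\psi\in\End_R(M)$. By \eqref{EQ:kernel}, $\psi$ preserves $M_0$, and by (1) its restriction commutes with $\End_W(M_0)$. Using the projection onto $W$, we see that $w_0:=\psi(1)$ lies in $W$. Every $m\in M_0$ is the image of $1$ under an endomorphism of $M_0$, so $\psi(m)=w_0m$. After subtracting $w_0$, we may assume $\psi(M_0)=0$, and we must show $\psi=0$.

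Let $M_\ell$ be the sum of $M_0$ and the modules $We_s$ with $s$ of length at most $\ell$. Let $\ell\geq1$ and assume inductively that $\psi(M_{\ell-1})=0$. Since $M_\ell\tau_\lambda\subseteq M_{\ell-1}$, equation \eqref{EQ:kernel} gives $\psi(M_\ell)\subseteq M_0$. Let $m=we_s$ with $s$ basic of length $\ell$. If $u$ is the projection of $M_0$ onto $Y$, then $m\tilde u=m$, so $\psi(m)\in Y$. For all $g$ as in (3),
\[
g(\psi(m))=\psi(m)\sigma_g=\psi(m\sigma_g)=0\ .
\]
Hence $\psi(m)=0$ by Lemma~\ref{LM:Y}(ii). Finally, every map $Y\to M_0$ extends to an endomorphism of $M_0$. So for any word $t$ of length $\ell$, we have $we_t=(we_s)\tilde u$ for some $u$ and some basic $s$ of length $\ell$. Thus $\psi(M_\ell)=0$.
\end{proof}

\begin{prp}\label{PR:obstruction}
Let $M$ be the realization just constructed.
\begin{enumerate}
\item[(i)] If $M$ carries a right regular $\alpha$-form, then $Q$ is torsionless.
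\item[(ii)] If $b_\alpha$ is right regular, $Q$ is simple and $n=1$, then $Q$ is projective.
\end{enumerate}
\end{prp}

\begin{proof}
Let $b:M\times M\to K$ be a right regular $\alpha$-form. Viewing $z\in Z$ as an element of $Z'\subseteq M$, define
\[
\pi:Z\otimes_WM\to K_0,\qquad \pi(z\otimes m)=b(m,z)\ .
\]
This is well defined since $zw=w^\alpha z$, and it is $R$-linear. By right regularity, $\pi\circ\phi_\omega=b(-,m_\omega)$ for some $m_\omega\in M$. As $Z'\tau_\lambda=0$, the image of $\pi$ is killed by $\mul{1}\tau_\lambda$. Hence $b(M,m_\omega\tau_\lambda)=0$, so $m_\omega\tau_\lambda=0$ for all $\lambda$, and $m_\omega\in M_0$ by \eqref{EQ:kernel}. Since $|\Omega|>|M_0|$, there are $\omega\neq\omega'$ with $\pi\circ\phi_\omega=\pi\circ\phi_{\omega'}$. Evaluating at $e_s$ gives
\begin{equation}\label{EQ:vanish}
\pi(1\otimes\gamma(\eta_s))=0\qquad\text{whenever }\omega_s=\omega\ .
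\end{equation}

(i) Let $c\in Q$ be killed by $Q^\vee$, and choose $g\in Y^\vee$ with $\gamma(g)=c$ by Lemma~\ref{LM:Y}(i). Let $m$ be an element of $M_0$ or of some $We_t$. Then the map $y\mapsto g(y)m$ equals $\eta_s$ for a word $s$ with $\omega_s=\omega$. Indeed, a single letter will do when $m\in M_0$, and when $m=we_t$ we append to $t$ the letter $(\omega,\,y\mapsto g(y)w)$. For this word, $\gamma(\eta_s)=c\otimes m$, so \eqref{EQ:vanish} reads $b(m,1\otimes c)=0$. Such elements $m$ generate $M$ additively, hence $1\otimes c=0$ in $W\otimes_\Z Q$. Applying the additive map $w\otimes x\mapsto xw$ gives $c=0$.

(ii) Take $b=b_\alpha$. Then $\pi$ is injective, because $Z$ is a direct summand of $M^\alpha$. Applying \eqref{EQ:vanish} to $s=(\omega,\iota)$ gives $(1\otimes c_1)\otimes y_1=0$ in $Z\otimes_WM$. The module $Z$ is a quotient of a direct sum of copies of $Q$, so it is semisimple, and the embedding $x\mapsto1\otimes x$ of $Q$ in $Z$ splits. Since $Y$ is a summand of $M$, we get $c_1\otimes y_1=0$ in $Q\otimes_WY=Q/QL$. Thus $c_1=\sum_jx_jf_j(c_1)$ for finitely many $x_j\in Q$ and $f_j\in Q^\vee$. As $c_1$ generates $Q$, these form a dual basis.
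\end{proof}

The following lemma is classical (see \cite[Ch.~12]{Ka}). We include its short proof.

\begin{lem}\label{LM:PF}
If all finitely generated right and left $W$-modules are torsionless, then $W$ is PF.
\end{lem}

\begin{proof}
Let $\psi$ be a homomorphism from a right ideal to $W_W$, and let $\Gamma\subseteq W^2$ be its graph, written as columns. Let $\Gamma^\perp$ be the left module of rows annihilating $\Gamma$. Since $W^2/\Gamma$ is torsionless, a column annihilated by $\Gamma^\perp$ lies in $\Gamma$. If its first entry is $0$, it is therefore $0$. This says that the left module $W^2/(\Gamma^\perp+W(1,0))$ has zero dual, so it is zero. Hence $(a,-1)\in\Gamma^\perp$ for some $a$, that is, $\psi(x)=ax$. By Baer's criterion, $W_W$ is injective. It contains a copy of every simple module, so it is a cogenerator. The left side is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:PF}]
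(a)$\Rightarrow$(b). Since $W$ is a cogenerator on both sides, every left or right $W$-module is the kernel of a map $W^I\to W^{I'}$. Theorem~\ref{TH:main} gives the claim about regular forms. Moreover, every $\beta\in\aEnd(W)$ is admissible, and $M^\beta$ is $M$-closed by Lemma~\ref{LM:int}. By Propositions~\ref{PR:unique} and~\ref{PR:criterion}, $\tb_\beta$ is a tight right regular $\beta$-form and is the only one up to similarity.

(b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(a). By Proposition~\ref{PR:obstruction}(i), all finitely generated right $W$-modules are torsionless. Twisting by $\alpha$ gives the same for left modules, so Lemma~\ref{LM:PF} applies.

Suppose now that $b_\alpha$ is right regular for every realization. By Proposition~\ref{PR:obstruction}(ii), all simple right $W$-modules are projective. Every maximal right ideal then has a simple complement, so none of them contains the socle, and $W$ is semisimple. Conversely, let $W$ be semisimple and let $M$ be a realization. Choose a dual basis $h_j\in M^\vee$, $m_j\in M$ of ${}_WM$. Then $\xi=\sum_jm_j\otimes_\alpha q_{h_j}(\xi)$ for all $\xi\in K_\alpha$, so $N_\alpha=0$. Hence $b_\alpha=\tb_\alpha$, which is regular because $W$ is PF.
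\end{proof}

\section{Counterexamples}\label{S:examples}

We finish with four examples, in which $F$ denotes a field. The first three settle questions from \cite{Fi}.

\begin{example}
\emph{A regular form $b$ such that $b_{\alpha(b)}$ is not right regular.} Let $R=F[s,t]$ and $M=\frakm=(s,t)$, so that $W=R$. Define $b:\frakm\times\frakm\to\frakm^2$ by $b(x,y)=xy$. Since $\Hom_R(\frakm,R)=R$, we have $\Hom_R(\frakm,\frakm^2)=\frakm$. Thus $b$ is regular with $\alpha(b)=\id$; it is the tight form given by Corollary~\ref{CR:list}(5). However, $b_{\id}$ is not right regular, by \cite[Ex.~9.2]{Fi}.
\end{example}

\begin{example}\label{EX:one-sided}
\emph{An anti-automorphism $\alpha$ such that $b_\alpha$ is right regular but not left regular.} Let $A=F[s,t]$ and $\frakm=(s,t)$. Put
\[
M_1=A\oplus A/\frakm,\quad M_2=\frakm,\quad M_3=A,\qquad R_1=\End_A(M_1),\quad R_2=R_3=A\ ,
\]
with $R_1$ acting on the right. If $e\in R_1$ is the projection onto $A$, then $M_1\cong eR_1$. So $M_1$ is finitely generated projective over $R_1$, with endomorphism ring $eR_1e=A$. The module $M=\prod_iM_i$ over $R=\prod_iR_i$ has $W=A^3$. Let $(a_1,a_2,a_3)^\alpha=(a_3,a_1,a_2)$. Then $K_\alpha=\bigoplus_iM_i\otimes_AM_{i+1}$, with indices modulo $3$, and the right adjoint of $b_\alpha$ is the direct sum of the natural maps
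\[
M_{i+1}\to\Hom_{R_i}(M_i,M_i\otimes_AM_{i+1})\ .
\]
These are bijective: for $i=1,3$ because $M_i$ is finitely generated projective over $R_i$, and for $i=2$ because $M_3=A$. The left adjoint has the map $A/\frakm\to\Hom_A(\frakm,\frakm/\frakm^2)\cong F^4$ as a direct summand, so it is not onto.
\end{example}

\begin{example}
\emph{A generator and an injective anti-endomorphism $\alpha$ such that $b_\alpha$ is not right injective.} Let $S=F[t]/(t^2)$, $N=S\oplus S/tS$ and $E=\End_S(N)$. The $S$-valued forms $xy$ on $S$ and $txy$ on $S/tS$ are regular and symmetric, so their orthogonal sum induces an involution $*$ of $E$. Let $\chi:E\to F$ send an endomorphism to its component $S/tS\to S/tS$. This is a ring homomorphism, since every composite $S/tS\to S\to S/tS$ is zero.

Put $R=S^\N$ and $M=N^\N=R\oplus(S/tS)^\N$. Then $M$ is a generator, $W=E^\N$, and
\[
(w_1,w_2,\dots)^\alpha=(\chi(w_1),w_1^*,w_2^*,\dots)
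\]
is an injective anti-endomorphism. Let $e\in W$ be the projection onto $R$; the first coordinate of $e^\alpha$ is $0$. Every $x\in M$ can be written as $we(1_R)$ with $w\in W$. Hence $b_\alpha(x,y)=b_\alpha(1_R,e^\alpha w^\alpha y)=0$ for all $y\in N\times0\times0\times\cdots$.
\end{example}

The last example shows that the existence of a regular $\alpha$-form which is not required to be tight is partly an arithmetic question: it does not descend along field extensions.

\begin{example}\label{EX:descent}
Let $F$ be $\mathbb R$ or $\mathbb C$, let $A=F[t]$, and let $\epsilon=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$. Put
\[
R_1=F+F\epsilon+t\,\mathrm{M}_2(A),\quad M_1=A^2,\qquad M_2=A\oplus A/tA,\quad R_2=\End_A(M_2)\ .
\]
The module $M=M_1\times M_2$ over $R=R_1\times R_2$ has $W=A\times A$. Let $\alpha$ exchange the factors. The data for $\mathbb C$ are obtained from those for $\mathbb R$ by extending scalars.

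Let $F=\mathbb R$ and suppose $b$ is a right regular $\alpha$-form. Put $z=(0,1)\in M_2$. The elements $y$ with $b(tM_1+M_2,y)=0$ are exactly those of $\mathbb Rz$. Thus $b(-,z)$ induces an injective map on the simple module $M_1/tM_1$. On this module $R_1$ acts through the commutative ring $\mathbb R[\epsilon]$, so $x\mapsto b(x\epsilon,z)$ is $R$-linear too. It must equal $b(-,az)$ for some $a\in\mathbb R$. Then $\epsilon$ acts on $M_1/tM_1$ as $a$, which is absurd.

Let $F=\mathbb C$. Now $M_1/tM_1=U\oplus U'$ with $U$, $U'$ non-isomorphic of dimension $1$. The summand $U'$ of $M_1\otimes_AM_2=M_1\oplus U\oplus U'$ is stable under $R_1$ and $R_2$. Let $L$ be the quotient by $U'$ and let $c:M_1\times M_2\to L$ be the induced pairing. It identifies $M_2$ with $\Hom_{R_1}(M_1,L)=A\oplus\mathbb C$. It also identifies $M_1$ with $\Hom_{R_2}(M_2,L)=Le$, where $e\in R_2$ is the projection onto $A$. Therefore
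\[
b((x_1,x_2),(y_1,y_2))=(c(x_1,y_2),c(y_1,x_2))\in L\oplus L
\]
is a regular $\alpha$-form.
\end{example}

Two problems remain open:
\begin{itemize}
\item Theorem~\ref{TH:main} classifies the tight regular forms on every module, but not the others. Which anti-automorphisms of a given $\End_R(M)$ come from some regular form? By Example~\ref{EX:descent}, no criterion that is insensitive to field extensions can answer this.
\item Does Theorem~\ref{TH:PF}(c) still force $W$ to be PF if only realizations that are finitely generated over $R$ are allowed?
\end{itemize}

\begin{thebibliography}{9}

\bibitem{BH}
W.~Bruns and J.~Herzog.
\newblock {\em Cohen--Macaulay rings}.
\newblock Cambridge University Press, Cambridge, 1993.

\bibitem{Fi}
U.~A. First.
\newblock General bilinear forms.
\newblock {\em Israel J. Math.}, 205:145--183, 2015.
\newblock Numbering as in arXiv:1303.0697.

\bibitem{FiMorita}
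U.~A. First.
\newblock Rings that are Morita equivalent to their opposites.
\newblock {\em J. Algebra}, 430:26--61, 2015.

\bibitem{HS}
C.~Huneke and I.~Swanson.
\newblock {\em Integral closure of ideals, rings, and modules}.
\newblock Cambridge University Press, Cambridge, 2006.

\bibitem{Ka}
F.~Kasch.
\newblock {\em Modules and rings}.
\newblock Academic Press, London, 1982.

\bibitem{Mu}
B.~J. M\"uller.
\newblock The quotient category of a Morita context.
\newblock {\em J. Algebra}, 28:389--407, 1974.

\end{thebibliography}

\end{document}
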